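\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\nd}{\nabla}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\cl}{\mathcal L}
\newcommand{\ct}{\mathcal T}
\newcommand{\Cas}{\mathcal C}
\renewcommand{\P}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\alb}{\bar\alpha}
\newcommand{\beb}{\bar\beta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\bt}{{\boldsymbol\theta}}
\newcommand{\bh}{{\boldsymbol h}}
\newcommand{\bg}{{\boldsymbol g}}
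\newcommand{\into}{\mathbin{\lrcorner}}

\begin{document}

\title[Powers of the sub-Laplacian]{A short construction of the CR
invariant powers of the sub-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Gover and Graham on the existence
of CR invariant powers of the sub-Laplacian.  Tractors are realized as
$(1,0)$-forms on a root of the canonical bundle, which makes their
connection invariant by definition.  The operators are then built from a
single first order operator, and their principal part is read off from one
of its eigenvalues.  They can be coupled to an arbitrary connection.
\end{abstract}

\maketitle

\section{Introduction}

A power of the Laplacian can be made conformally invariant by adding terms
of lower order (\cite{GJMS}), but in even dimensions at least four only so
long as its order does not exceed the dimension (\cite{GH}).  CR geometry
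behaves differently.  The sub-Laplacian $\Delta_b$ has an invariant
modification due to Jerison and Lee (\cite{JL}), and Gover and Graham found
such modifications for arbitrarily high powers of $\Delta_b$ in every
dimension.  This paper gives a short proof of their main result,
Theorem~1.2 of \cite{GG}.

Let $M$ be a nondegenerate CR manifold of dimension $2n+1$, and let
$\ce(w,w')$ be the space of densities of weight $(w,w')$, where always
$w-w'\in\Z$.  Write $\N=\{1,2,\dots\}$ and $\N_0=\{0,1,2,\dots\}$.

\begin{theorem}[Gover--Graham]\label{intromain}
Suppose that $k=n+1+w+w'$ lies in $\N$ and that $w$, $w'$ do not both lie
in $\N_0$.  Then there is a natural CR invariant differential operator
$$
\P_{w,w'}:\ce(w,w')\to\ce(w-k,w'-k)
$$
with the same principal part as $\Delta_b^k$.
\end{theorem}
\noindent
We prove this for densities with values in any vector bundle with
connection, and we identify the nonisotropic principal part.  Thus the
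stronger tractor-valued statement, Theorem~4.1 of \cite{GG}, is included.

Several constructions are known for restricted sets of weights.  The
Fefferman metric gives operators for $k\leq n+1$ (\cite{GG}), the BGG
machinery of \cite{CSS} applies to certain integral weights, and Marugame
\cite{Mar} treats $n=1$, $w=w'$ by means of self-dual Einstein metrics.
The only proof of the full theorem known to us is the original one, which
rests on two sets of calculations.  First, the tractor connection and the
tractor $D$ operator are defined by explicit formulae.  Their invariance is
checked from transformation laws, including those of two auxiliary
curvature quantities $T_\al$ and $S$, and the tractor curvature is
computed.  Second, to show that an iterate of $D$ operators has nonzero
leading coefficient, it is evaluated in flat space through a series of
commutator identities, such as $[D_A,D_B]=0$.

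We keep the plan of \cite{GG}, which is to raise the order by passing
through tractor-valued densities, but we need neither set of calculations.
When tractors are regarded as differential forms, the exterior derivative
and the Fefferman metric determine their connection.  One contraction of
this connection is an invariant first order operator $\Cas$, which is
triangular with constant diagonal entries.  The equation $\Cas v=wv$ yields
both the invariant sub-Laplacian and the operator $D$.  In flat space
$\Cas$ is made of infinitesimal automorphisms, so it commutes with the
operator supplied by the induction hypothesis, and this gives the leading
coefficient at once.  The only results quoted are the structure equations
of the Tanaka--Webster connection and Lee's theorem on the conformal
invariance of the Fefferman metric.

The ingredients have the following sources.  The plan is an instance of the
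curved translation principle of Eastwood and Rice \cite{ER}; its tractor
form is credited in \cite{GG} to Eastwood and Gover.  Separating the
factors of a tensor product by central elements underlies the translation
functors of Jantzen and Zuckerman (see \cite{Zu}).  Our $\Cas$ is a
concrete version of the curved Casimir operator of \v{C}ap and Sou\v{c}ek
\cite{CS}.  They use polynomials in that operator to construct splittings,
and in \cite{CGS} the method is applied to the square and cube of the
conformal Laplacian.  Our description of the tractor bundle is a variant of
Herzlich's \cite{He} by 1-jets of CR holomorphic densities.  He obtains the
connection from the Ricci tensor of the Fefferman metric, whereas we use
the CR analogue, due to Tanaka \cite{Ta}, of the Chern connection.

Section~\ref{pseu} fixes notation and states the quoted results.
Section~\ref{tractors} constructs the tractor connection and the operator
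$\Cas$.  The induction is carried out in Section~\ref{maint}.

\section{Pseudohermitian Geometry}\label{pseu}

The CR structure $T^{1,0}\subset\C TM$ is assumed integrable, with
nondegenerate Levi form of any signature.  We assume $M$ orientable, and
take contact forms $\theta$ to be positive for a fixed coorientation of
$H=\Re T^{1,0}$.  Given $\theta$, choose local 1-forms $\theta^\al$,
$1\leq\al\leq n$, annihilating $T^{0,1}$ and the Reeb field, such that
$$
d\theta=ih_{\al\beb}\theta^\al\wedge\theta^{\beb}
$$
with $h_{\al\beb}$ diagonal with entries $\pm1$.  The Tanaka--Webster
connection is given by $\nd\theta=0$ and
$\nd\theta^\al=-\om_\be{}^\al\otimes\theta^\be$.  It preserves $h$, so that
$\om_\al{}^\al$ is imaginary, and it satisfies (\cite{We}, \cite{Lee2})
\begin{equation}\label{structure}
\begin{split}
d\theta^\al&=\theta^\be\wedge\om_\be{}^\al
 +A^\al{}_{\beb}\,\theta\wedge\theta^{\beb},\\
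d\om_\al{}^\al&=R_{\al\beb}\,\theta^\al\wedge\theta^{\beb}
 +\nd^\be A_{\al\be}\,\theta^\al\wedge\theta
 -\nd^{\beb}A_{\alb\beb}\,\theta^{\alb}\wedge\theta.
\end{split}
\end{equation}
Here $A_{\al\be}$ is the torsion, and $R_{\al\beb}$ is the Ricci
contraction of the curvature $R_\al{}^\be{}_{\gamma\bar\delta}$.  Put
$R=h^{\al\beb}R_{\al\beb}$.

The canonical bundle is spanned locally by
$\zeta=\theta\wedge\theta^1\wedge\dots\wedge\theta^n$.  As in \cite{GG}, an
$(n+2)^{\rm nd}$ root of it is fixed.  Let $\cl\to M$ be the $\C^*$-bundle
of nonzero elements of this root.  Then $\ce(w,w')$ consists of the
functions on $\cl$ homogeneous of degree $(w,w')$, meaning that
$f(sp)=s^w\bar s^{w'}f(p)$ for $s\in\C^*$.  A local root of $\zeta$
determines a fiber coordinate $\la$ on $\cl$, and $\xi=\la^{n+2}\zeta$ is
the tautological $(n+1)$-form.  The function $|\la|^2$ does not depend on
the coframe, and is multiplied by $e^{-\Upsilon}$ when $\theta$ is
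multiplied by $e^\Upsilon$.  Hence
$$
\bt=|\la|^2\theta,\qquad Z=i\bt,\qquad \bh_{\al\beb}=|\la|^2h_{\al\beb}
$$
are {\em CR invariant}, that is, independent of $\theta$.  From now on
Greek indices are raised with $\bh^{\al\beb}$.

Define a connection form on $\cl$ by
\begin{equation}\label{eta}
\eta=\frac{d\la}{\la}-\frac1{n+2}
\Big(\om_\al{}^\al+\frac{i}{2(n+1)}R\,\theta\Big).
\end{equation}
Without the term in $R$ this would be the connection induced by that of
Tanaka--Webster.  Since $\eta+\bar\eta=d\log|\la|^2$, we have
\begin{equation}\label{dZ}
dZ=(\eta+\bar\eta)\wedge Z-\bh_{\al\beb}\theta^\al\wedge\theta^{\beb}.
\end{equation}
Our conventions are $a\wedge b=a\otimes b-b\otimes a$ and
$a\cdot b=\frac12(a\otimes b+b\otimes a)$.

\begin{theorem}[Lee \cite{Lee1}]\label{lee}
The symmetric tensor
$\bg=\bh_{\al\beb}\theta^\al\cdot\theta^{\beb}+2\bt\cdot\Im\eta$ on $\cl$
is independent of $\theta$.
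\end{theorem}
\noindent
Indeed, $|\la|^{-2}\bg$ is Lee's expression for the Fefferman metric of
$\theta$, and his theorem is that this metric rescales by the same factor
as $\theta$.  The signature plays no role; see also \cite{CG}.

We differentiate densities using $\eta$, so that for $f\in\ce(w,w')$
\begin{equation}\label{df}
df=wf\,\eta+w'f\,\bar\eta+\nd_\al f\,\theta^\al
+\nd_{\beb}f\,\theta^{\beb}+\nd_0f\,\bt.
\end{equation}
Then $\nd\bh=0$, and $\nd_0$ lowers the weight by $(1,1)$.  If $V$ is a
complex vector bundle on $M$ with a connection independent of $\theta$, we
write $\ce^V(w,w')$ for the $V$-valued densities.  All these connections
are coupled to one another and denoted by $\nd$.  On any bundle with
connection, of curvature $F$, the structure equations give
\begin{equation}\label{comm}
\nd_\al\nd_{\beb}-\nd_{\beb}\nd_\al=F_{\al\beb}-i\bh_{\al\beb}\nd_0.
\end{equation}
The sub-Laplacian is $\Delta_b=-\nd^\al\nd_\al-\nd_\al\nd^\al$.

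A tensor is {\em natural} if it is a universal linear combination of
contractions of products of $\bh$, $\bh^{-1}$, the curvature, the torsion,
and their covariant derivatives.  A differential operator is natural if it
is a sum of contractions of natural tensors with covariant derivatives of
its argument.  For $V$-valued arguments the formula is required to be the
same for all $V$.  The {\em nonisotropic order} is found by counting
$\nd_\al$ and $\nd_{\alb}$ once and $\nd_0$ twice.  The term in $R$ in
\eqref{eta} changes $\nd_0$ only by a multiple of the scalar curvature, so
it affects neither naturality nor principal parts.

The flat model is the Heisenberg group
$$
\{z\in\C^{n+1}:\ z^{n+1}+\bar z^{n+1}+h_{\al\beb}z^\al\bar z^\be=0\},
\qquad i\theta=dz^{n+1}+h_{\al\beb}\bar z^\be dz^\al.
$$
With $\theta^\al=dz^\al$ one has $\om_\be{}^\al=0$, $A_{\al\be}=0$ and
$\eta=d\la/\la$.  It determines principal parts in the following sense.

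\begin{lemma}\label{symbol}
Suppose a natural operator $\ce^V(w,w')\to\ce^V(w-k,w'-k)$ annihilates all
scalar densities on the Heisenberg group.  Then for all $M$ and $V$ its
nonisotropic order is less than $2k$.
\end{lemma}
\begin{proof}
The tensors $R_\al{}^\be{}_{\gamma\bar\delta}$, $A_{\al\be}$,
$A_{\alb\beb}$ have weight $(0,0)$ and two more lower than upper indices.
Each $\bh^{\al\beb}$ and each $\nd_0$ lowers the weight by $(1,1)$.  So a
term of the operator has nonisotropic order $2k$ if it is free of curvature
and torsion, and smaller order otherwise.  Modulo terms of smaller order,
derivatives commute except for the term in $\nd_0$ in \eqref{comm}.  Modulo
such terms the operator is therefore
$\sum_jc_j(\nd^\al\nd_\al)^{k-j}\nd_0^j$ with universal constants $c_j$,
and this expression is exact for scalar densities on the Heisenberg group.
The summands have distinct ordinary orders $2k-j$, so every $c_j$ vanishes.
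\end{proof}

\section{Tractors}\label{tractors}

By \eqref{structure}, $d\zeta=-\om_\al{}^\al\wedge\zeta$, and so
$d\xi=(n+2)\eta\wedge\xi$.  Say that a complex 1-form $v$ on $\cl$ has
{\em type $(1,0)$} if $v\wedge d\xi=0$, and {\em type $(0,1)$} if $\bar v$
has type $(1,0)$.  These notions are CR invariant.  Given $\theta$, the
$(1,0)$-forms are the forms
$$
v=\s\eta+\tau_\al\theta^\al+\rho Z,
$$
and we write $v=(\s,\tau_\al,\rho)$.  Every 1-form is a sum of forms of the
two types, and those of both types are the multiples of $Z=-\bar Z$.

Let $\cf(w,w')$ be the space of $(1,0)$-forms homogeneous of degree
$(w,w')$.  For such a form $\s$ and $\tau_\al$ have weight $(w,w')$, and
$\rho$ has weight $(w-1,w'-1)$.  The {\em tractor bundle} $\ct$ is the
bundle of rank $n+2$ on $M$ whose space of sections is $\cf(1,0)$.  Its
pullback to $\cl$ is the bundle of $(1,0)$-forms.  With a superscript $V$
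again indicating values in $V$, we thus have
\begin{equation}\label{shift}
\cf^V(w,w')=\ce^{\ct\otimes V}(w-1,w').
\end{equation}

From \eqref{dZ} and the definition of $\bg$,
$$
\eta\otimes\bar Z+Z\otimes\bar\eta
+\bh_{\al\beb}\theta^\al\otimes\theta^{\beb}=\bg-\tfrac12dZ,
$$
and this is CR invariant by Theorem~\ref{lee}.  The left side is a
nondegenerate Hermitian form on the dual of the bundle of $(1,0)$-forms.
Its inverse
\begin{equation}\label{metric}
\langle v,v'\rangle=\s\ol{\rho'}+\rho\ol{\s'}
+\bh^{\al\beb}\tau_\al\ol{\tau'_\be}
\end{equation}
is therefore a CR invariant Hermitian metric on $(1,0)$-forms, and in
particular on $\ct$.  Note that $\s=\langle v,Z\rangle$ and
$\rho=\langle v,\eta\rangle$.

Below, each asterisk stands for a natural tensor which vanishes on the
Heisenberg group.  The values of these tensors are never needed.

\begin{proposition}\label{connection}
There is a CR invariant connection on $\ct$ such that
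\begin{equation}\label{chern}
\nd_{\bar X}v=\bar X\into dv,\qquad
X\langle v,v'\rangle=\langle\nd_Xv,v'\rangle
+\langle v,\nd_{\bar X}v'\rangle
\end{equation}
for $X\in T^{1,0}$, lifted horizontally to $\cl$, and
\begin{equation}\label{reeb}
\nd_0v=\tfrac in(\nd_\al\nd^\al v-\nd^\al\nd_\al v).
\end{equation}
It differs from componentwise differentiation by natural tensors, and
\begin{gather}
\nd_{\beb}v=(\nd_{\beb}\s,\ \ \nd_{\beb}\tau_\al+\bh_{\al\beb}\rho+{*}\s,
\ \ \nd_{\beb}\rho+{*}\tau+{*}\s),\label{dbar}\\
\langle\nd_\be v,Z\rangle=\nd_\be\s-\tau_\be,\qquad
\langle\nd_0v,Z\rangle=\nd_0\s-i\rho+{*}\s.\label{top}
\end{gather}
\end{proposition}
\begin{proof}
The horizontal lift of $\bar X$ is annihilated by all $(1,0)$-forms.  So a
change of $\theta$ alters it by a multiple of $\bar\la\pa_{\bar\la}$.  For
$v\in\cf(1,0)$, Cartan's formula gives $\bar\la\pa_{\bar\la}\into dv=0$.
Hence $\bar X\into dv$ is CR invariant.  Now insert $\bar X$ into
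$$
dv=d\s\wedge\eta+d\tau_\al\wedge\theta^\al+d\rho\wedge Z
+\s\,d\eta+\tau_\al\,d\theta^\al+\rho\,dZ.
$$
By \eqref{structure} and \eqref{eta}, $\bar X\into d\eta$ is a combination
of $\theta^\al$ and $\theta$, which accounts for the terms ${*}\s$ in
\eqref{dbar}.  The form $d\theta^\al$ contributes the connection term of
$\nd_{\beb}\tau_\al$ and the torsion term ${*}\tau$, and by \eqref{dZ} the
form $dZ$ contributes $\bh_{\al\beb}\rho$.  This proves \eqref{dbar}, which
also shows that $\nd_{\bar X}$ preserves $\cf(1,0)$ and obeys the Leibniz
rule.

The second equation in \eqref{chern} now defines $\nd_X$, invariantly.
Componentwise differentiation preserves \eqref{metric}, so the zeroth order
terms of $\nd_\be$ are minus the adjoints of those in \eqref{dbar}, and are
natural.  Taking $v'=(0,0,\rho')$ gives the first formula in \eqref{top}.

So far $\nd$ is defined along $H$.  Its extensions to a connection differ
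by terms $\bt\otimes B$, with $B$ a weighted endomorphism, and such a term
changes the curvature $F_{\al\beb}$ by $i\bh_{\al\beb}B$.  Hence exactly
one extension satisfies the CR invariant condition
$\bh^{\al\beb}F_{\al\beb}=0$.  By \eqref{comm} it is given by \eqref{reeb}.
Expanding \eqref{reeb} and applying \eqref{comm} to the components shows
that its zeroth order terms are natural.  The first components of
$\nd_\al\nd^\al v$ and $\nd^\al\nd_\al v$ are
$$
\nd_\al\nd^\al\s-(\nd^\al\tau_\al+n\rho+{*}\s)
\quad\text{and}\quad
\nd^\al\nd_\al\s-\nd^\al\tau_\al.
$$
Their difference is $-in\nd_0\s-n\rho+{*}\s$, which gives the second
formula in \eqref{top}.
\end{proof}
\noindent
In particular, a natural operator coupled to $\ct\otimes V$ acts on the
$V$-valued components $\s$, $\tau_\al$, $\rho$ by natural operators.

We come to the operator on which the construction is based.  Let
$v\in\cf^V(w,w')$.  Differentiate $v$ on $\cl$ with the pullback of the
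connection of $\ct\otimes V$, and split the differentiating 1-forms by
type:
$$
\nd v=\sum_j a_j\otimes u_j+\sum_j\bar b_j\otimes u'_j,
\qquad a_j,\ b_j\text{ of type }(1,0).
$$
Define
\begin{equation}\label{casdef}
\Cas v=v+\sum_j\langle u_j,Z\rangle\,a_j
-\sum_j\langle u'_j,b_j\rangle\,Z.
\end{equation}
The only freedom in the splitting is to add $Z\otimes u$ to the first sum
and $\bar Z\otimes u$ to the second, and this leaves \eqref{casdef}
unchanged.  So $\Cas:\cf^V(w,w')\to\cf^V(w,w')$ is well defined and CR
invariant.  To compute it, use the splitting
$$
\nd v=\big[(w-1)\eta\otimes v+\theta^\al\otimes\nd_\al v
-iZ\otimes\nd_0v\big]
+\big[w'\bar\eta\otimes v+\theta^{\beb}\otimes\nd_{\beb}v\big]
$$
given by \eqref{df} and \eqref{shift}.  By \eqref{top}, the first sum in
\eqref{casdef} is
$$
\big((w-1)\s,\ \ \nd_\al\s-\tau_\al,\ \ -i\nd_0\s-\rho+{*}\s\big).
$$
By \eqref{dbar}, the second is $(w'\rho+\nd^\al\tau_\al+n\rho+{*}\s)Z$.
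Therefore
\begin{equation}\label{cas}
\Cas\begin{pmatrix}\s\\ \tau_\al\\ \rho\end{pmatrix}
=\begin{pmatrix}w\s\\ \nd_\al\s\\
-(n+w')\rho-\nd^\al\tau_\al-i\nd_0\s-\kappa\s\end{pmatrix},
\end{equation}
where $\kappa$ is a natural scalar vanishing on the Heisenberg group.

For $f\in\ce^V(w,w')$, set
\begin{equation}\label{box}
\Box f=\nd^\al\nd_\al f+iw\nd_0f+w\kappa f\ \in\ \ce^V(w-1,w'-1).
\end{equation}
The next proposition produces the two basic operators of \cite{GG}, the
second with a different normalization.

\begin{proposition}\label{D}
Let $k=n+1+w+w'$.  If $k=1$, then $\Box$ is CR invariant on $\ce^V(w,w')$.
If $k\neq1$, then
$$
Df=\Big(wf,\ \nd_\al f,\ -\frac1{k-1}\Box f\Big)
$$
defines a CR invariant operator $D:\ce^V(w,w')\to\cf^V(w,w')$, and
$\Cas D=wD$.
\end{proposition}
\begin{proof}
Let $df$ be the derivative of $f$ on $\cl$, taken with the pullback of the
connection of $V$.  Call $v\in\cf^V(w,w')$ a {\em lift} of $f$ if $df-v$
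has type $(0,1)$, a CR invariant condition.  By \eqref{df}, the lifts are
the forms $(wf,\nd_\al f,\rho)$ with $\rho$ arbitrary.  For these,
\eqref{cas} gives
$$
(w-\Cas)v=\big(\Box f+(k-1)\rho\big)Z.
$$
If $k=1$, then $(\Box f)Z$ is the value of $w-\Cas$ on every lift.  If
$k\neq1$, then $Df$ is the unique lift annihilated by $w-\Cas$.  Neither
description involves $\theta$.
\end{proof}

\section{Invariant Operators Via the Casimir Operator}\label{maint}

Theorem~\ref{intromain} is the scalar case of the following result.  Taking
for $V$ a tensor product of copies of the tractor bundle, its dual and
their conjugates gives the statement for weighted tractors.

\begin{theorem}\label{main}
Let $w$, $w'$, $k$ be as in Theorem~\ref{intromain}.  There is a natural
operator
$$
\P_{w,w'}:\ce^V(w,w')\to\ce^V(w-k,w'-k),
$$
CR invariant for every bundle with connection $V$, which agrees with
\begin{equation}\label{product}
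\prod_{j=0}^{k-1}\big(\Delta_b+i(w'-w-k+1+2j)\nd_0\big)
\end{equation}
up to terms of nonisotropic order less than $2k$.  In particular it has the
same principal part as $\Delta_b^k$.
\end{theorem}

The statement to be proved by induction is the next one.  In $\Box^k$, each
factor is \eqref{box} for the weight on which that factor acts.

\begin{proposition}\label{induction}
Suppose $k=n+1+w+w'\in\N$ and $w\notin\N_0$.  There is a natural operator
$L^V_{w,w'}:\ce^V(w,w')\to\ce^V(w-k,w'-k)$, CR invariant for every $V$,
which equals $\Box^k$ on scalar densities on the Heisenberg group.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} from Proposition~\ref{induction}]
If $w\notin\N_0$, put $\P_{w,w'}=(-2)^kL^V_{w,w'}$.  By Lemma~\ref{symbol},
$L^V_{w,w'}-\Box^k$ has nonisotropic order less than $2k$.  By
\eqref{comm}, on weight $(w-j,w'-j)$ the operator $-2\Box$ equals
$\Delta_b-i(n+2w-2j)\nd_0$ up to a term of order zero.  Since
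$n+2w=k-1+w-w'$, this gives \eqref{product}.

Otherwise $w'\notin\N_0$.  The weights are real, since $w\pm w'\in\Z$, and
we put $\P_{w,w'}f=\ol{\P_{w',w}\bar f}$, using the conjugate connection on
$\ol V$.  Conjugating \eqref{product} and exchanging $w$ with $w'$ merely
reverses the order of the factors, which commute modulo terms of lower
nonisotropic order.
\end{proof}

The proof of Proposition~\ref{induction} needs one lemma about flat space.

\begin{lemma}\label{flat}
Let $L^V:\ce^V(w-1,w')\to\ce^V(w-1-m,w'-m)$ be a natural CR invariant
operator, and write $L$ for its scalar case.  On the Heisenberg group,
$$
L^{\ct}:\cf(w,w')\to\cf(w-m,w'-m)
$$
commutes with $\Cas$.  If $v$ has third component $\rho$, then $L^{\ct}v$
has third component $\bar\la^{-1}L(\bar\la\rho)$.
\end{lemma}
\begin{proof}
The functions $(x^0,x^\al,x^{n+1})=\la\,(1,z^\al,z^{n+1})$ identify $\cl$
with the part $x^0\neq0$ of the null cone in $\C^{n+2}$ of
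$$
h_{A\bar B}x^A\bar x^B
=x^0\bar x^{n+1}+x^{n+1}\bar x^0+h_{\al\beb}x^\al\bar x^\be.
$$
Their differentials
\begin{gather*}
dx^0=x^0\eta,\qquad dx^\al=x^\al\eta+\la\theta^\al,\\
dx^{n+1}=x^{n+1}\eta-\la h_{\al\beb}\bar z^\be\theta^\al+\bar\la^{-1}Z
\end{gather*}
form a frame of $\ct$.  With $x_A=h_{A\bar B}\bar x^B$, these formulae and
\eqref{metric} give
$$
Z=x_A\,dx^A,\qquad\langle dx^A,Z\rangle=x^A,\qquad
\langle dx^A,dx^B\rangle=h^{A\bar B}.
$$
The $dx^A$ are closed and have constant inner products, so they are
parallel by \eqref{chern} and \eqref{reeb}.  Hence for $v=v_A\,dx^A$ we
have $L^{\ct}v=(Lv_A)\,dx^A$.  As $\rho=\bar\la^{-1}v_{n+1}$, the last
assertion follows.

Extend the $v_B$ smoothly off the cone, and split
$\nd v=dv_B\otimes dx^B$ by writing
$dv_B=\pa_Av_B\,dx^A+\pa_{\bar C}v_B\,d\bar x^C$.  Then \eqref{casdef}
reads
$$
\Cas v=(v_A+X_A{}^Bv_B)\,dx^A,\qquad
X_A{}^B=x^B\pa_A-x_Ah^{B\bar C}\pa_{\bar C}.
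$$
It remains to see that $L$ commutes with each $X_A{}^B$.  If $a$ lies in
the unitary Lie algebra of $h_{A\bar B}$, then $a^A{}_BX_A{}^B$ generates
the flow $x\mapsto e^{ta}x$.  Such $a$ span all matrices over $\C$, so it
suffices to show that $L$ commutes with these generators.  The generator
for $a=iI$ multiplies a density by $i$ times the difference of its two
weights, and $L$ preserves this difference.  If $a$ is trace-free, the flow
commutes with $\C^*$ and covers local CR automorphisms.  It preserves
$d\xi$, which is a constant multiple of $dx^0\wedge\dots\wedge dx^{n+1}$,
and hence also the tautological form
$\xi=\frac1{n+2}\,\la\pa_\la\into d\xi$.  So it consists of local
automorphisms of the CR structure together with its root $\cl$.  A natural
operator which is independent of $\theta$ commutes with these.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{induction}]
For $k=1$ take $L^V_{w,w'}=\Box$, which is invariant by
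Proposition~\ref{D}.  Let $k\geq2$.  Since $w-1\notin\N_0$, the induction
hypothesis and \eqref{shift} provide an invariant operator
$$
L^{\ct\otimes V}_{w-1,w'}:\cf^V(w,w')\to\cf^V(w-k+1,w'-k+1).
$$
Apply \eqref{cas} on the target space.  It shows that $\Cas-(w-k+1)$ maps
every form to one with $\s=0$, and that $\Cas$ maps every form with $\s=0$
to a multiple of $Z$.  As $w\neq0$, we may therefore define
$L^V_{w,w'}f\in\ce^V(w-k,w'-k)$ by
\begin{equation}\label{recursion}
(L^V_{w,w'}f)\,Z=-\frac1w\,\Cas\,(\Cas-w+k-1)\,u,
\qquad u=L^{\ct\otimes V}_{w-1,w'}Df.
\end{equation}
This is a composition of natural CR invariant operators.

Now let $f$ be a scalar density on the Heisenberg group.  We have
$\Cas Df=wDf$, so Lemma~\ref{flat} gives $\Cas u=wu$, and
\eqref{recursion} becomes
$$
(L_{w,w'}f)\,Z=-(k-1)\,u.
$$
By induction $L_{w-1,w'}=\Box^{k-1}$ here.  Multiplication by $\bar\la$
commutes with $\Box$, because $\bar\la$ is a parallel density of weight
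$(0,1)$ and $w'$ does not appear in \eqref{box}.  So by Lemma~\ref{flat},
the third component of $u$ is $\Box^{k-1}$ applied to the third component
of $Df$, namely $-\Box^kf/(k-1)$.  Hence $L_{w,w'}f=\Box^kf$.
\end{proof}

\end{document}
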